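\documentclass[12pt, a4paper]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theoremX}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{{\mathbb A}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\m}{{\mathfrak m}}
\newcommand{\p}{{\mathfrak p}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Der}{\mathrm{Der}}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Points of rational varieties]{On stable isomorphism of singular points \\ on rational varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

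\begin{abstract}
Let $x$ and $y$ be points on normal rational surfaces $X$ and $Y$. We prove that $(x,0)\in X\times\A^N$ and $(y,0)\in Y\times\A^N$ have isomorphic Zariski neighbourhoods for some $N$ if and only if there is an isomorphism of the completed local rings which identifies the local class groups. No restriction on the singularities is imposed. In every dimension we also determine the points that are stably isomorphic to an isolated singular point of a simplicial toric variety.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem about an algebraic variety is to decide which of its points look alike. For a complete toric variety I.\,Bazhov \cite{Ba} found the answer in the divisor class group: the connected automorphism group joins two torus orbits exactly when they define the same monoid of divisor classes. The affine case is treated in \cite{AB}. A rational variety may have no automorphisms at all, and their natural substitutes are isomorphisms between Zariski open subsets. The problem then becomes that of classifying the local rings of rational varieties.

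For smooth points this is a question of M.\,Gromov \cite{Gr}, see \cite{BB, Ban}. For singular points it is difficult already in dimension two. N.\,Mohan Kumar \cite{MK} proved that a double point of type $A_n$ or $E_n$ on a rational surface is determined by its completion, except for the types $A_7$, $A_8$ and $E_8$. Mohan Kumar and M.\,P.\,Murthy \cite{KM} studied points that are formally cones over rational normal curves. Here the local ring has a logarithmic Kodaira dimension, and it need not be toric.

Two invariants of a normal point $x$ are the completion $\wh\OO_x$ and the subgroup $\Cl(\OO_x)\subseteq\Cl(\wh\OO_x)$; see \cite{BN} for the subgroups that occur. We show that on rational surfaces all further invariants disappear after multiplication by an affine space. Let us call closed points $x\in X$ and $y\in Y$ {\it stably isomorphic} if for some $N$ there is an isomorphism between Zariski open neighbourhoods of $(x,0)$ in $X\times\A^N$ and of $(y,0)$ in $Y\times\A^N$ which sends $(x,0)$ to $(y,0)$.

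\begin{theoremX}
\label{main}
Let $X$ and $Y$ be normal rational surfaces. Then points $x\in X$ and $y\in Y$ are stably isomorphic if and only if there exists an isomorphism $\alpha:\wh\OO_y\to\wh\OO_x$ such that
$$
\alpha(\Cl(\OO_y))=\Cl(\OO_x).
$$
\end{theoremX}

Theorem~\ref{rational} specializes this to rational singularities: each formal type gives finitely many stable classes, and at most one if the determinant of the resolution graph is square-free. Example~\ref{example_2} shows that the affine factor cannot be dropped. Theorem~\ref{quotient} treats isolated quotient singularities in any dimension. We do not settle the case of arbitrary singularities in dimension three and higher.

The main tool is Theorem~\ref{glue}. It turns an isomorphism of completions along a divisor into a stable isomorphism of local rings, provided that the complements of the divisors are open in an affine space. We apply it twice, first to curves and then to surfaces. To have matching divisors on $X$ and $Y$, we replace curves by generic members of linear systems, whose total spaces are rational.

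The pair of triangular substitutions in Theorem~\ref{glue} is modelled on the standard proof that two embeddings into an affine space are stably equivalent, see \cite{Sr, As}. Approximation along a divisor as a way of removing the poles of a rational map is due to J.\,Banecki \cite{Ban}, who used it to construct local retractions onto smooth retract rational varieties. Lemmas~\ref{lift} and~\ref{determ} are variants of classical results on lifting and finite determinacy \cite{El, To}. Lemma~\ref{present} is an equivariant presentation lemma in the spirit of Quillen and Gabber \cite{CHK}; for other equivariant versions see \cite{Bac, Bel}.

Throughout, $\Bbbk$ is an algebraically closed field of characteristic zero. Varieties are irreducible, and all homomorphisms and derivations are $\Bbbk$-linear.

\section{Preliminaries}

{\bf Local rings.}
A local ring is {\it geometric} if it is the localization of a finitely generated $\Bbbk$-algebra at a prime ideal. We write $\m$ for the maximal ideal of the ring under consideration and $\wh R$ for the $\m$-adic completion. Geometric rings are excellent, so completion preserves normality and reducedness.

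For a finite set of variables $t$ we put $R(t)=R[t]_{\m R[t]}$. Thus $\OO_x(t)$ is the local ring of $X\times\A^N$ at the generic point of $\{x\}\times\A^N$. An isomorphism $\OO_y(t)\cong\OO_x(t)$ spreads out to an isomorphism of open subsets which identifies dense open parts of $\{x\}\times\A^N$ and $\{y\}\times\A^N$. After translations it shows that $x$ and $y$ are stably isomorphic.

We often use the following fact. Let $R\subseteq S$ be faithfully flat and let $a\in R$ be a non-zero-divisor. Then
\begin{equation}
\label{ff}
b\in S,\quad ab\in R\quad\Longrightarrow\quad b\in R.
\end{equation}
In particular, a faithfully flat birational extension of domains is an equality.

\smallskip
{\bf Class groups.}
For a normal geometric local ring $R$ the map $\Cl(R)\to\Cl(\wh R)$ is injective.

\begin{lemma}
\label{necessary}
Let $x\in X$ and $y\in Y$ be stably isomorphic isolated singular points of normal varieties. Then there is a morphism $z$ from a neighbourhood of $x$ to $Y$ with $z(x)=y$ which induces isomorphisms $\wh\OO_y\cong\wh\OO_x$ and $\Cl(\OO_y)\cong\Cl(\OO_x)$.
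\end{lemma}

\begin{proof}
Let $\theta$ be the given isomorphism and put $z=\mathrm{pr}_Y\circ\theta|_{X\times\{0\}}$. Since $\theta$ preserves singular loci, its differential $T_xX\oplus\Bbbk^N\to T_yY\oplus\Bbbk^N$ preserves the second summand. Hence $d_xz$ is bijective. So $\wh\OO_y\to\wh\OO_x$ is a surjection of domains of the same dimension, that is, an isomorphism.

The class group of a normal scheme of this kind is the Picard group of its regular locus. The pullback $\Cl(\OO_x)\to\Cl(\OO_{(x,0)})$ is surjective because $\Cl(\OO_x[t])=\Cl(\OO_x)$, and restriction to $X\times\{0\}$ is a left inverse to it. The same holds for $y$. Thus $z^*$ is a composition of three isomorphisms.
\end{proof}

\begin{example}
\label{example_1}
Contracting a smooth rational curve $E$ with $E^2=-r$, $r\geqslant2$, on a smooth projective surface $Z$ gives a point $x$ which is formally the vertex of $\P(1,1,r)$. We have $\Cl(\wh\OO_x)\cong\mathbb Z_r$, and $\Cl(\OO_x)$ consists of the residues of $D\cdot E$, $D\in\Pic(Z)$.
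\begin{enumerate}
\item If $Z$ is the Hirzebruch surface $\mathbb F_r$, then $x$ is the vertex of $\P(1,1,r)$ and $\Cl(\OO_x)=\mathbb Z_r$.
\item Let $Z$ be the blow-up of $\P^2$ at the ten nodes of a rational nodal sextic, and let $E$ be the strict transform of the sextic. Then $r=4$, $E\sim-2K_Z$, and $\Cl(\OO_x)=2\mathbb Z_4$.
\item Let us blow up one more point on $E$ in the previous surface. Then $r=5$ and $\Cl(\OO_x)=\mathbb Z_5$.
\end{enumerate}
\end{example}

{\bf Linear pairs.}
Let $R$ be a geometric local domain and $0\ne q\in\m$.

\begin{definition}
The pair $(R,q)$ is {\it linear} if $R[1/q]$ is a ring of fractions of a polynomial ring $\Bbbk[\varphi_1,\ldots,\varphi_n]$.
\end{definition}

If $(R,q)$ is linear, then so is $(R(t),q)$.

\begin{lemma}
\label{linear}
Let $R$ be the local ring of a variety $X$ at a scheme point, and let $U=\Spec R[1/q]$.
\begin{enumerate}
\item If a birational map $X\dashrightarrow\A^n$ is a local isomorphism at all points of $U$, then $(R,q)$ is linear.
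\item If a birational map $X\times\A^M\dashrightarrow\A^{n+M}$ is a local isomorphism at all points of $U\times\{0\}$, then $(R(t_1,\ldots,t_M),q)$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The coordinates $\varphi_i$ lie in $R[1/q]$. Write an element of $R[1/q]$ as a quotient $a/b$ of coprime polynomials in the $\varphi_i$. Every local ring of $U$ is a local ring of $\A^n$, so $b$ is invertible in each of them. Hence $b$ is a unit of $R[1/q]$.

(2) The locus in $U\times\A^M$ where the map is not a local isomorphism is closed and misses $U\times\{0\}$. So it lies in the zero set of some $F\in R[1/q][t]$ with $F(0)=1$. For large $c$ the polynomial $F(q^ct)$ is a unit of $R(t)$. Compose the map with $(x,t)\mapsto(x,q(x)^ct)$ and apply~(1).
\end{proof}

\begin{lemma}
\label{chart}
Let $x$ be a point on a normal rational surface $X$. There are a non-empty finite union $\Delta$ of rational curves through $x$ and a birational map $X\dashrightarrow\A^2$ which is a local isomorphism at all points of $\Spec\OO_x\smallsetminus\Delta$. The components of $\Delta$ generate $\Cl(\OO_x)$.
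\end{lemma}

\begin{proof}
We may assume that $X$ is projective. A resolution $Z$ of $X$ has a birational morphism to $\P^2$ or to a Hirzebruch surface. So the complement of finitely many rational curves in $Z$ is an open subset of $\A^2$. Let $\Delta$ consist of those images of these curves in $X$ that are curves through $x$, together with one arbitrary rational curve through $x$. Since $Z\to X$ is an isomorphism over the non-closed points of $\Spec\OO_x$, the first assertion follows. A prime divisor outside $\Delta$ is defined on $\Spec\OO_x\smallsetminus\Delta$ by a polynomial, which gives the second one.
\end{proof}

{\bf Formal automorphisms.}
Let $R$ be a normal geometric local ring of dimension two, $S=\wh R$ and $\Omega=\Omega_{R/\Bbbk}\otimes_RS$. The finite $S$-module $\Omega$ is locally free outside the closed point. The derivations from $S$ to a finite $S$-module $M$ form the module $\Hom(\Omega,M)$. A derivation $\partial$ of $S$ with values in $\m^2$ defines an automorphism $\exp\partial$.

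\begin{lemma}
\label{lift}
Let $0\neq q\in\m$ and $n\geqslant0$. If $N$ is large enough, then every automorphism $\sigma$ of $S/(q^{n+1})$ that is the identity modulo $q^n$ and modulo $\m^N$ lifts to an automorphism of $S$.
\end{lemma}

\begin{proof}
The series $\log\sigma$ converges to a derivation of $S/(q^{n+1})$ with values in $(q^n)\cap\m^N$. Dividing by $q^n$ we get an element of $\Hom(\Omega,S/(q))$. By the Artin--Rees lemma it lies in $\m^{N-c}\Hom(\Omega,S/(q))$, where $c$ does not depend on $N$ or $\sigma$. The cokernel of $\Hom(\Omega,S)\to\Hom(\Omega,S/(q))$ has finite length. So for large $N$ our element lifts to some $\partial\in\m^2\Hom(\Omega,S)$. Then $q^n\partial$ induces $\log\sigma$, and $\exp(q^n\partial)$ induces $\sigma$.
\end{proof}

Now let $A$ be the local ring of a closed point on a normal surface. By a {\it formal curve} we mean a non-zero reduced effective divisor on $\Spec\wh A$, and by its {\it branches} we mean its prime components.

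\begin{lemma}
\label{determ}
Let $I_1,\ldots,I_r$ be the ideals of formal curves without common branches whose sum is principal. There is a number $N$ with the following property. Let $u$ be any finite set of variables, $S$ the completion of $A(u)$, and $\varepsilon_i\in\m^NI_i^{-1}S$. Then there is an automorphism $\sigma$ of $S$ such that
$$
\sigma(I_iS)=(1+\varepsilon_i)I_iS,\qquad 1\leqslant i\leqslant r.
$$
\end{lemma}

\begin{proof}
Let $q$ generate $I_1\cap\ldots\cap I_r$. Both $\wh A$ and $\wh A/(q)$ are regular outside the closed point. By the Jacobian criterion, the ideal generated by $q$ and all $\partial q$, $\partial\in\Der(\wh A)$, contains a power $\m^c$. Derivations of $\wh A$ extend $\Bbbk(u)$-linearly to $S$.

Suppose that $f\in S$ and $f\equiv q\pmod{\m^j}$ with $j\geqslant2c+2$. Then $f-q=aq+\partial q$, where $a\in\m^{j-c}$ and $\partial$ is a derivation with values in $\m^{j-c}$. Since $2(j-c)-1>j$, we have
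$$
\exp(-\partial)\bigl(f/(1+a)\bigr)\equiv q\pmod{\m^{j+1}}.
$$
Take $N\geqslant 2c+2$ and $f=q\prod(1+\varepsilon_i)$. Then $f\equiv q\pmod{\m^N}$. Iterating the previous step, we find an automorphism $\rho\equiv\mathrm{id}\pmod{\m^{N-c}}$ with $\rho(f)S=qS$.

The divisorial ideal $(1+\varepsilon_i)I_iS$ contains $f$. So its image $J_i$ under $\rho$ is a divisorial ideal containing $q$, and $J_i+\m^{N-c}=I_iS+\m^{N-c}$. Each branch of $q$ has normalization $\Bbbk[[z]]$, so it stays prime in $S$. Therefore $J_i$ is extended from one of the finitely many divisorial ideals of $\wh A$ containing $q$. For large $N$ these ideals are distinct modulo $\m^{N-c}$. Then $J_i=I_iS$, and we put $\sigma=\rho^{-1}$.
\end{proof}

\section{Main results}

We begin with a gluing theorem which holds in every dimension.

\begin{theorem}
\label{glue}
Let $(R,q)$ and $(R',q')$ be linear pairs of the same transcendence degree $n$. Let
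$$
\beta:\varprojlim R'/(q'^{\,j})\longrightarrow\varprojlim R/(q^j)
$$
be an isomorphism such that $\beta(q')$ generates the ideal $(q)$, and let $t=(t_1,\ldots,t_n)$. Then for every $e\geqslant1$ there is an isomorphism $\gamma:R'(t)\to R(t)$ such that
$$
\gamma(b)\equiv\beta(b)\ \mbox{ for } b\in R',\qquad \gamma(t_i)\equiv t_i\pmod{q^e}.
$$
\end{theorem}

\begin{proof}
We use $\beta$ to identify the two completions with one ring $S$. Multiplying $q'$ by a unit of $R'$, we may assume that $q'/q\equiv1\pmod{q^e}$. The rings $R(t)$ and $R'(t)$ have the same $q$-adic completion $\mathcal S$, which is faithfully flat over both. Let $R[1/q]$ and $R'[1/q']$ be rings of fractions of $\Bbbk[\varphi]$ and $\Bbbk[\psi]$, where $\varphi$ and $\psi$ are columns of $n$ coordinates. Put $K=\Bbbk(\varphi)$.

Let $\delta$ be a column of $n$ variables. The substitution $\psi\mapsto\psi+\delta$ defines the Taylor expansion $T:R'[1/q']\to R'[1/q'][[\delta]]$. For $b\in R'$ the series $T(b)$ has constant term $b$, and it is a quotient of two polynomials in $\delta$ over $R'[1/q']$ whose denominator has constant term~$1$. So $T(b)\in R'[[\delta/q'^{\,c}]]$ for large $c$. The ring $R'$ is a localization of a finitely generated algebra, and a series with invertible constant term is invertible. Hence one value of $c$ serves for all $b$. By continuity we get a homomorphism
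$$
T:S\longrightarrow S[[\delta/q^c]].
$$

The linear terms of $T$ extend the $\partial/\partial\psi_j$ to derivations $S\to q^{-c}S$, and hence to derivations of $S[1/q]$. The same holds for the $\partial/\partial\varphi_i$. Such derivations are continuous on $S$, so they are determined by their values on $\varphi$, and also by their values on $\psi$. Thus the chain rule holds, and the matrix $J=(\partial\varphi_i/\partial\psi_j)$ is invertible over $S[1/q]$. We enlarge $c$ so that $q^c\varphi$, $q^cJ$ and $q^cJ^{-1}$ have entries in $S$, and we put $m=5c+2+e$.

Choose columns $\Psi$ over $R[1/q]$ and $\Phi$ over $R'[1/q']$, and a matrix $M$ over $R[1/q]$, such that
$$
\Psi\equiv\psi,\quad\Phi\equiv\varphi\pmod{q^{2m}S},\qquad M\equiv J^{-1}\pmod{q^mS}.
$$
Then $JM\equiv1\pmod{qS}$, so $\det M\ne0$. Let us substitute
$$
\delta=\Psi-\psi-q^mMt\equiv-q^mJ^{-1}t\pmod{q^{2m}\mathcal S}
$$
into $T$. The entries of $\delta$ lie in $q^{m-c}\mathcal S$, so we obtain a homomorphism $\gamma:S\to\mathcal S$ with
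\begin{equation}
\label{close}
\gamma(b)\equiv b\pmod{q^{m-2c}}.
\end{equation}
In particular, $\gamma(q)/q$ and $\gamma(q')/q$ are units congruent to $1$ modulo $q^e$. So $\gamma$ extends to $S[1/q]$, and
\begin{equation}
\label{first}
\gamma(\psi)=\Psi-q^mMt.
\end{equation}
The right-hand side has entries in $R(t)[1/q]$. Every element of $R'$ is a quotient of polynomials in $\psi$ whose denominator is a unit of $R'[1/q']$. Hence $\gamma(R')\subseteq R(t)$ by~(\ref{ff}).

Next, $T(\varphi)=T(q^c\varphi)T(q)^{-c}$ has entries in $q^{-c}S[[\delta/q^{c+1}]]$. After the substitution its terms of degree at least two become divisible by $q^{2m-5c-2}=q^{m+e}$. Therefore
$$
\gamma(\Phi)\equiv\gamma(\varphi)\equiv\varphi+J\delta\equiv\varphi-q^mt\pmod{q^{m+e}\mathcal S}.
$$
Let us put
\begin{equation}
\label{second}
\gamma(t)=\frac{\varphi-\gamma(\Phi)}{\gamma(q')^m}.
\end{equation}
This column has entries in $\mathcal S$ and is congruent to $t$ modulo $q^e$. By~(\ref{ff}) its entries lie in $R(t)$.

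We have defined a homomorphism $R'[t]\to R(t)$, and by (\ref{close}) it satisfies the required congruences. So it extends to $\gamma:R'(t)\to R(t)$ and induces an isomorphism $R'(t)/(q')\to R(t)/(q)$. Since $\gamma(q')$ generates $(q)$, it induces an isomorphism of $q$-adic completions. Thus $\gamma$ is faithfully flat. By (\ref{second}), the field of fractions of its image contains $\varphi$, and hence $K$. By (\ref{first}), it also contains $t$. So $\gamma$ is birational, and therefore it is an isomorphism.
\end{proof}

In the next two lemmas $R$ and $R'$ are normal geometric local rings of dimension two. We fix non-zero elements $q$ and $q'$ of their maximal ideals and an isomorphism $\alpha:\wh{R'}\to\wh R$ with $\alpha(q')\wh R=q\wh R$.

\begin{lemma}
\label{curves}
Assume that $(q)=\p_1\cap\ldots\cap\p_r$ and $(q')=\p'_1\cap\ldots\cap\p'_r$, where the $\p_i$, and likewise the $\p_i'$, are distinct primes of height one, and that $\alpha(\p_i'\wh{R'})=\p_i\wh R$. Assume also that the fields of fractions of all $R/\p_i$ and $R'/\p'_i$ are purely transcendental over $\Bbbk$. Then, after replacing $R$ and $R'$ by $R(t)$ and $R'(t)$ and changing $\alpha$, we may assume that $\alpha$ induces an isomorphism $R'/(q')\to R/(q)$.
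\end{lemma}

\begin{proof}
The residue fields of $R$ and $R'$ are isomorphic, so all the fields in question have the same transcendence degree $n$. Take $n$ variables $t$, and extend $\alpha$ to the completions of $R'(t)$ and $R(t)$ by $t\mapsto t$. Put $C=R(t)/(q)$ and $C_i=(R/\p_i)(t)$, and define $C'$ and $C_i'$ in the same way.

The rings $R/\p_i$ and $R'/\p_i'$ have dimension one, and $\alpha$ identifies their completions. Take a non-zero $s$ in the maximal ideal of the first ring and a close approximation $s'$ to $\alpha^{-1}(s)$ in the second one. The pairs $(R/\p_i,s)$ and $(R'/\p'_i,s')$ are linear. By Theorem~\ref{glue}, for any $e$ there are isomorphisms $\gamma_i:C_i'\to C_i$ congruent to $\alpha$ modulo $\m^e$.

The subring $C\subseteq\prod C_i$ contains $\prod\m^{c}C_i$ for some $c$, and we may take the same $c$ for $C'$. So for $e\geqslant c$ the map $\prod\gamma_i$ restricts to an isomorphism $\gamma:C'\to C$ congruent to $\alpha$ modulo $\m^{e-c}$. For large $e$, Lemma~\ref{lift} lifts the automorphism $\gamma\alpha^{-1}$ of $\wh C$ to an automorphism $\sigma$ of the completion of $R(t)$. We replace $\alpha$ by $\sigma\alpha$.
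\end{proof}

\begin{lemma}
\label{thick}
If $\alpha$ induces an isomorphism $R'/(q')\to R/(q)$, then there is an isomorphism $\varprojlim R'/(q'^{\,j})\to\varprojlim R/(q^j)$ which maps $(q')$ onto $(q)$.
\end{lemma}

\begin{proof}
Put $R_n=R/(q^n)$ and $C=R_1$, and choose $s\in\m$ which is a non-zero-divisor on $C$. Suppose that $\alpha(R')\subseteq R+q^n\wh R$ for some $n\geqslant1$. We shall change $\alpha$, keeping it fixed modulo $q^n$, so that this inclusion holds for $n+1$.

The localizations of $R'$ at primes of height one are formally smooth over $\Bbbk$. So the map $R'\to R_n$ induced by $\alpha$ lifts to $\lambda:R'\to R_{n+1}[1/s]$. The difference $\alpha-\lambda$, taken in $\wh R_{n+1}[1/s]$ and divided by $q^n$, is a derivation $R'\to\wh C[1/s]$. That is, it is an element of $M\otimes_C\wh C[1/s]$, where $M=\Der(R',C)$ is a finite $C$-module. For every $N$ we have
$$
\wh C[1/s]=C[1/s]+\m^N\wh C.
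$$
Hence, after changing $\lambda$ by $q^n$ times an element of $M[1/s]$, we may assume that $\alpha-\lambda$ has values in $q^n\m^N\wh R_{n+1}$. Then $\lambda$ has values in $R_{n+1}$ by~(\ref{ff}). Extending $\lambda$ by continuity, we get an automorphism $\lambda\alpha^{-1}$ of $\wh R_{n+1}$ which is the identity modulo $q^n\m^N$. For large $N$, Lemma~\ref{lift} lifts it to an automorphism $\sigma$ of $\wh R$. The map $\sigma\alpha$ is as required.

We obtain compatible injections $R'/(q'^{\,n})\to R_n$. They are surjective, because they are surjective modulo $q$ and send $q'$ to a generator of $(q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $x$ and $y$ be stably isomorphic. If one of them is smooth, then so is the other, and $\alpha$ clearly exists. Otherwise we apply Lemma~\ref{necessary}.

Conversely, put $A=\OO_x$ and $B=\OO_y$. We identify $\wh A$ with $\wh B$ by $\alpha$, so that $\Cl(A)=\Cl(B)$. Let $\Delta_X$ and $\Delta_Y$ be the curves given by Lemma~\ref{chart}.

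We shall use the following consequence of Bertini's theorem. Every class in $\Cl(A)$ is represented by a reduced effective divisor which contains none of finitely many given formal branches. Indeed, on a small affine neighbourhood of $x$ a divisorial sheaf is invertible and generated by its sections outside $x$, and we take a general section. The same holds for $B$.

\smallskip
{\it Step 1. We may assume that $\Delta_X$ and $\Delta_Y$ have no common formal branch.}
Add to $\Delta_Y$, if necessary, a reduced curve such that the sum is reduced and principal. Apply Lemma~\ref{determ}, with no variables $u$, to this curve and the components of $\Delta_Y$. The $\varepsilon_i$ can be chosen so that the curves with ideals $(1+\varepsilon_i)I_i$ contain no branch of $\Delta_X$, since each branch excludes only a proper affine subspace of $\m^NI_i^{-1}$. The resulting automorphism $\sigma$ fixes the class of every component of $\Delta_Y$. These classes generate $\Cl(B)$, so we may replace $\alpha$ by $\sigma\alpha$.

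Now let $\Gamma_1,\ldots,\Gamma_r$ be the formal curves defined by the irreducible components of $\Delta_X$ and $\Delta_Y$, together with one more curve, if necessary, which makes the sum reduced and principal. Let $I_i$ be the ideal of $\Gamma_i$. The class of every $\Gamma_i$ lies in $\Cl(A)=\Cl(B)$. Let $N$ be given by Lemma~\ref{determ} for these curves.

\smallskip
{\it Step 2. After adjoining variables, we approximate every $\Gamma_i$ by a rational prime divisor on $X$, and by another one on $Y$.}
If $\Gamma_i$ comes from a component of $\Delta_X$, let $\p_i$ be the prime ideal of this component and put $\varepsilon_i=0$.

Otherwise choose a divisorial ideal $L$ of $A$ and an isomorphism $\wh L\cong I_i^{-1}$. Take $s_0\in L$ whose image is congruent to $1$ modulo $\m^NI_i^{-1}$, and take generators $s_1,\ldots,s_p$ of $\m^NL$. With new variables $u_1,\ldots,u_p$ consider the section
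$$
s=s_0+u_1s_1+\ldots+u_ps_p.
$$
The sections $s_1,\ldots,s_p$ generate the invertible sheaf $L$ on the punctured spectrum of $A$. So over the punctured spectrum the zero scheme of $s$ is a bundle of affine hyperplanes in $\A^p$. It is integral, and its function field is purely transcendental over $\Bbbk(X)$, hence over $\Bbbk$. All non-maximal primes of $A(u_1,\ldots,u_p)$ lie over the punctured spectrum. Therefore the divisorial ideal $\p_i$ generated by $sL^{-1}$ is prime. By construction, its extension to the completion is generated by $(1+\varepsilon_i)I_i$ for some $\varepsilon_i$ as in Lemma~\ref{determ}; in particular, $\p_i$ is a proper ideal.

Define $\p_i'$ in the same way from $B$ and $\Delta_Y$, using new variables each time. Let $u$ be the set of all the variables used, and put $R=A(u)$ and $R'=B(u)$. We extend the $\p_i$ to $R$ and the $\p_i'$ to $R'$. The fields of fractions of all $R/\p_i$ and $R'/\p_i'$ are purely transcendental over $\Bbbk$.

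Applying Lemma~\ref{determ} on both sides, we obtain an isomorphism $\alpha:\wh{R'}\to\wh R$ with $\alpha(\p'_i\wh{R'})=\p_i\wh R$ for all $i$. The lemma also shows that the $\p_i$ are distinct and that $\bigcap\p_i$ becomes principal in $\wh R$. So $\bigcap\p_i=(q)$ for some $q\in R$, and similarly $\bigcap\p_i'=(q')$. The divisor of $q$ contains the preimage of $\Delta_X$, and the divisor of $q'$ contains the preimage of $\Delta_Y$. By Lemmas~\ref{linear} and~\ref{chart}, the pairs $(R,q)$ and $(R',q')$ are linear.

\smallskip
{\it Step 3. Gluing.}
By Lemmas~\ref{curves} and~\ref{thick}, after adjoining more variables the completions of $R$ along $q$ and of $R'$ along $q'$ become isomorphic, with $(q')$ corresponding to $(q)$. The pairs remain linear. Theorem~\ref{glue} now gives $A(w)\cong B(w)$ for a finite set of variables $w$. Hence $x$ and $y$ are stably isomorphic.
\end{proof}

\begin{theorem}
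\label{rational}
Fix a formal isomorphism class of rational surface singularities, and let $d$ be the absolute value of the determinant of the intersection matrix of its resolution.
\begin{enumerate}
\item The points of this type on rational surfaces form finitely many stable isomorphism classes.
\item If $d$ is square-free, then all these points are stably isomorphic.
\item If the type is toric, then such a point $x$ is stably isomorphic to a point of a toric surface if and only if $\Cl(\OO_x)=\Cl(\wh\OO_x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z$ be a smooth projective model of $X$ resolving $x$, and let $\Lambda\subset\Pic(Z)$ be the lattice spanned by the curves over $x$. For a rational singularity, intersection with these curves identifies $\Cl(\wh\OO_x)$ with the group $\Lambda^*/\Lambda$ of order $d$, see \cite{Li}. This group has finitely many subgroups, which gives~(1).

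Let $\Lambda'$ be the saturation of $\Lambda$. The lattice $\Pic(Z)$ is unimodular, so its image in $\Lambda^*$ is $\Lambda'^*$. Thus the index of $\Cl(\OO_x)$ in $\Cl(\wh\OO_x)$ equals $[\Lambda':\Lambda]$, and the square of this number divides $d$. This gives~(2). Finally, at a point of a toric surface the two class groups coincide, which gives~(3).
\end{proof}

\begin{example}
\label{example_2}
Let us return to Example~\ref{example_1}. The point in (2) is not stably isomorphic to a toric point. The point in (3) is stably isomorphic to the vertex of $\P(1,1,5)$, but the two local rings are not isomorphic. Indeed, blowing up points outside $E$ does not change $h^0(Z,2(K_Z+E))$, so this number depends only on $\OO_x$. It vanishes for $\mathbb F_5$. In (3) it does not vanish, because $2(K_Z+E)$ is linearly equivalent to the pullback of the curve $E$ from (2).

For a point of type $E_8$ we have $d=1$. So the non-isomorphic local rings of this type found in \cite{MK} are stably isomorphic.
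\end{example}

In higher dimension we have no analogue of Lemma~\ref{chart}. For quotient singularities we can instead transport an arbitrary divisor to the standard model.

Let $V$ be a vector space of dimension $n\geqslant2$, and let $G\subset\mathrm{GL}(V)$ be a non-trivial finite group acting freely on $V\smallsetminus\{0\}$. A {\it covariant} is a $G$-equivariant map to $V$. Let $\wt X$ be a smooth affine $G$-variety with a fixed point $\tilde x$ such that $T_{\tilde x}\wt X\cong V$. Averaging local coordinates and shrinking $\wt X$, we get an \'etale covariant $z_0:\wt X\to V$ with $z_0^{-1}(0)=\{\tilde x\}$. Then $G$ acts freely on $\wt X\smallsetminus\{\tilde x\}$.

\begin{lemma}
\label{present}
For every non-zero $q\in\Bbbk[\wt X]$ with $q(\tilde x)=0$ there is a covariant $z:\wt X\to V$ which is \'etale at $\tilde x$ and induces a surjection $\OO_{V,0}\to\OO_{\tilde x}/(q)$.
\end{lemma}

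\begin{proof}
Let $D$ be the reduced zero set of $q$. A covariant can take any prescribed value at a point with trivial stabilizer. So there are covariants $w_1,\ldots,w_l$ which vanish to order at least two at $\tilde x$ and span $V$ at every other point.

Generators of $\Bbbk[\wt X]^G$ define a finite morphism $D\to\A^m$. Choose a projective completion $\overline D$ on which it extends to a morphism to $\P^m$, and let $H$ be the pullback of the hyperplane at infinity. Its support is $\overline D\smallsetminus D$. After a modification of $\overline D$ along $H$, we may assume that the $w_j$, regarded as rational sections of $V\otimes\OO$, generate a locally free sheaf $\mathcal W$ of rank $n$ on $\overline D\smallsetminus\{\tilde x\}$. Choose $e\geqslant0$ such that $V\otimes\OO\subseteq\mathcal W(eH)$ and $z_0$ is a section of $\mathcal W(eH)$. Put
$$
z=z_0+p_1w_1+\ldots+p_lw_l,
$$
where the $p_j$ are general polynomials of degree at most $e+1$ on $\A^m$. This is a covariant, and it is \'etale at $\tilde x$.

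The sections $\sum p_jw_j$ generate $\mathcal W((e+1)H)$, and $\dim D<n$. Hence $z$, as a section of this bundle, vanishes nowhere on $\overline D\smallsetminus\{\tilde x\}$. In particular, $z^{-1}(0)\cap D=\{\tilde x\}$. Moreover, $z$ has a pole along every valuation centred on $H$: otherwise it would be a section of $\mathcal W(eH)$ over the valuation ring, and would vanish in $\mathcal W((e+1)H)$ at the centre. So $z|_D$ is proper, hence finite.

It follows that $\OO_{\tilde x}/(q)$ is finite over $\OO_{V,0}$. It is unramified and has the same residue field, so Nakayama's lemma gives the surjectivity.
\end{proof}

\begin{theorem}
\label{quotient}
Assume that $V/G$ is stably rational, and let $x$ be a point on a variety $X$. The following conditions are equivalent:
\begin{enumerate}
\item the point $x$ is stably isomorphic to the vertex of $V/G$;
\item the variety $X$ is stably rational, and a Zariski neighbourhood of $x$ has the form $\wt X/G$, where $\wt X$ is smooth and $x$ is the image of a fixed point with tangent representation $V$.
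\end{enumerate}
If $G$ is abelian, so that $V/G$ is toric, then they are also equivalent to
\begin{enumerate}
\item[(3)] the variety $X$ is stably rational, $\wh\OO_x\cong\wh\OO_{V/G,0}$, and $\Cl(\OO_x)=\Cl(\wh\OO_x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $Y=V/G$, $A=\OO_x$ and $B=\OO_{Y,0}$. If (1) holds, then $X$ is stably rational, and Lemma~\ref{necessary} gives an \'etale morphism from a neighbourhood of $x$ to $Y$. Pulling back $V\to Y$ we get~(2).

Assume (2), and choose $z_0$ as above. Take a birational map $Y\times\A^M\dashrightarrow\A^{n+M}$. After a translation in $\A^M$, it is a local isomorphism along $Y_h\times\{0\}$ for some non-zero invariant $h$ with $h(0)=0$. We may assume that the vector bundle
$$
\mathcal V=\bigl((V\smallsetminus\{0\})\times V\bigr)/G\longrightarrow Y\smallsetminus\{0\}
$$
is trivial over $Y_h$. Applying the same translation argument and Lemma~\ref{linear}(2) to $X$, we find a non-zero $q\in\Bbbk[\wt X]^G$, divisible by $h(z_0)$, such that $(A(t),q)$ is linear for some variables $t$.

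Let $z$ be given by Lemma~\ref{present}. It induces $\wh B\cong\wh A$ and, on taking invariants, a surjection $B\to A/(q)$. The kernel of this surjection generates the ideal $(q)$ in the completion. So it is generated by one element $q'$, and $z^*q'$ is $q$ times a unit of $A$. Therefore $B/(q'^{\,j})\cong A/(q^j)$, and $\OO_{V,0}\to\OO_{\tilde x}/(q^j)$ is surjective, for all $j$. By Theorem~\ref{glue}, it remains to prove that $(B(t),q')$ is linear when there are enough variables $t$.

By surjectivity and averaging, there is a rational covariant $v$ on $V$, regular at $0$, with $z^*v\equiv z_0\pmod{q^2}$. Then $z^*h(v)$ is $h(z_0)$ times a unit. Hence $h(v)$ divides $q'$ in $B$, and $v$ induces a morphism from $U=\Spec B[1/q']$ to $Y_h$. As $v$ is equivariant, the pullback of $\mathcal V$ under this morphism is $\mathcal V|_U$. So $\mathcal V|_U$ is trivial.

A trivialization of $\mathcal V|_U$, followed by the translation by the section $v$, gives a birational map
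$$
Y\times\A^n\dashrightarrow(V\times V)/G.
$$
It is a local isomorphism along $U\times\{0\}$, and it sends $U\times\{0\}$ into $(V\times V_h)/G$. The second projection identifies the latter variety with $\mathcal V|_{Y_h}\cong Y_h\times\A^n$. Multiplying by $\A^M$ and using the choice of $h$, we obtain a birational map $Y\times\A^{n+M}\dashrightarrow\A^{2n+M}$ which is a local isomorphism along $U\times\{0\}$. Lemma~\ref{linear}(2) completes the proof of~(1).

Finally, let $G$ be abelian. Since it acts freely on $V\smallsetminus\{0\}$, it is cyclic, say of order $r$, and $\Cl(B)=\Cl(\wh B)\cong\mathbb Z_r$. So (1) implies (3) by Lemma~\ref{necessary}. Assume (3). Take a divisorial ideal $L$ of $A$ whose completion is isomorphic to the module of semi-invariants of a faithful character in $\wh\OO_{V,0}$. An isomorphism $L^{(r)}\cong A$ of its $r$-th reflexive power makes $\wt A=\bigoplus_{i=0}^{r-1}L^{(i)}$ an algebra with a $G$-action and with ring of invariants $A$. Units of $\wh A$ have $r$-th roots, so the completion of $\wt A$ is equivariantly isomorphic to $\wh\OO_{V,0}$. Thus $\wt A$ is a regular local ring, and spreading it out gives~(2).
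\end{proof}

\end{document}
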